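# The Kanade–Russell triple sum: all product and modular specializations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanade and Russell conjectured nine product evaluations of a triple $q$-series, and Rosengren proved all of them. We prove the converse. Among all rational linear terms, and for products of arbitrary modulus, there are exactly ten product evaluations: the nine known ones and one more. Exactly four specializations are modular.

## 1. Introduction

Let $0<q<1$, and write $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$ and $(x_1,\dots,x_m;q)_n=\prod_i(x_i;q)_n$. For rational $a,b,c$ put

$$
F_{a,b,c}=\sum_{i,j,l\ge0}\frac{(-1)^l\,q^{3l(l-1)+(i+2j+3l)(i+2j+3l-1)+ai+bj+cl}}{(q;q)_i\,(q^4;q^4)_j\,(q^6;q^6)_l}.
$$

This is $F(q^a,q^b,q^c)$ in the notation of [R].

### Known results

Kanade and Russell [KR] found the following evaluations by a computer search.

| $(a,b,c)$ | $F_{a,b,c}$ |
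|---|---|
| $(1,0,3)$ | $(q^3;q^{12})_\infty/(q,q^2;q^4)_\infty$ |
| $(2,4,9)$ | $(q^9;q^{12})_\infty/(q^2,q^3;q^4)_\infty$ |
| $(4,6,15)$ | $1/(q^4,q^5,q^6,q^7,q^8;q^{12})_\infty$ |
| $(1,6,9)$ | $1/(q,q^4,q^6,q^8,q^{11};q^{12})_\infty$ |
| $(2,2,9)$ | $(q^6;q^{12})_\infty/(q^2,q^3,q^4;q^6)_\infty$ |
| $(3,5,12)$ | $1/\big((q^3;q^4)_\infty(q^4,q^5;q^{12})_\infty\big)$ |
| $(1,3,6)$ | $1/\big((q;q^4)_\infty(q^4,q^{11};q^{12})_\infty\big)$ |
| $(1,1,6)$ | $1/\big((q^3;q^4)_\infty(q,q^8;q^{12})_\infty\big)$ |
| $(2,-1,6)$ | $1/\big((q;q^4)_\infty(q^7,q^8;q^{12})_\infty\big)$ |

Bringmann, Jennings-Shaffer and Mahlburg [BJM] proved the first five, and Rosengren [R] proved all nine. We use these identities throughout and write $\mathcal K$ for the set of nine triples.

The other Kanade–Russell conjectures, which concern different series, were proved by Wang [W1], Xia [X] and Mizuno [Mi]. Different multisums for related characters appear in [TT, W2]. To my knowledge, it has not been determined whether the table is complete, even for integer triples.

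### New results

A **product** is a function

$$
Cq^\mu\prod_{n\ge1}(1-q^{n/D})^{-e_n},
$$

where $C\neq0$, $\mu\in\mathbb Q$, $D\in\mathbb Z_{>0}$, and $(e_n)$ is an eventually periodic sequence of integers. Neither $D$ nor the period is restricted. This covers every quotient of finitely many nonzero factors $(\pm q^\alpha;q^\beta)_\infty$ with $\alpha\in\mathbb Q$ and $\beta\in\mathbb Q_{>0}$.

A function is **modular** if it equals $q^\mu\phi(\tau)$, where $q=e^{2\pi i\tau}$, $\mu\in\mathbb Q$, and $\phi\ne0$ is a meromorphic modular form of any weight on a finite-index subgroup of $SL_2(\mathbb Z)$. We allow a multiplier of finite order and require $\phi$ to be meromorphic at the cusps.

**Theorem 1.** *Let $(a,b,c)\in\mathbb Q^3$.*

1. *$F_{a,b,c}$ is a product if and only if $(a,b,c)\in\mathcal K\cup\{(1,-3,0)\}$. The tenth evaluation is*
$$
F_{1,-3,0}=\frac{q^{-1}+1+q}{(q^3;q^4)_\infty(q^4,q^5;q^{12})_\infty}.\tag{1}
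$$
*It is a product with purely periodic exponents if and only if $(a,b,c)\in\mathcal K$.*

2. *$F_{a,b,c}$ is modular if and only if $(a,b,c)$ is $(4,6,15)$, $(1,6,9)$, $(2,2,9)$ or $(0,2,3)$. The fourth evaluation is*
$$
F_{0,2,3}=F_{1,6,9}+F_{2,2,9}.\tag{2}
$$

3. *Outside the eleven triples named above, no positive integer power of $F_{a,b,c}$ has the form $R\,\Pi\,\Phi$ with $R\in\mathbb Q(q^{1/D})$ for some $D$, $\Pi$ a product and $\Phi$ modular.*

Identities (1) and (2) follow from short contiguous relations. The main content is the "only if" direction.

The proof studies $\log F_{a,b,c}$ as $q\to1$. Comparing sums with products in this limit goes back to Richmond and Szekeres [RS] and McIntosh [Mc1]. The standard test for modularity is that the higher asymptotic coefficients vanish [Z, VZ]. Kanade [K] used that test to search for companions of the Capparelli and modulo 9 identities, and Hakimoglu-Brown [H] used it to classify modular Nahm sums of rank two.

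That test fails for six of the nine products above. We use instead that the coefficients are *rational* for any product, whereas for $F_{a,b,c}$ they lie in $\mathbb Q(\sqrt3)$. The known identities then determine, by interpolation, the terms that are hardest to compute. Section 7 is needed only for non-integer triples.

## 2. Two further identities

For a Laurent series convergent in a punctured disc about $0$, define $\mathcal L$ termwise by $\mathcal L(x^N)=q^{N(N-1)}$. Then

$$
\mathcal L\big(xg(x)\big)=\mathcal L\big(g(q^2x)\big).\tag{3}
$$

By Euler's two $q$-exponential identities,

$$
F_{a,b,c}=\mathcal L(f_{a,b,c}),\qquad f_{a,b,c}(x)=\frac{(q^cx^3;q^6)_\infty}{(q^ax;q)_\infty(q^bx^2;q^4)_\infty}.
$$

*Proof of (2).* Let $g=f_{0,2,3}$. Then

$$
(1-x)g=(1+qx+q^2x^2)f_{2,2,9},\qquad g(q^2x)=(1-q^2x^2)f_{2,2,9}.
$$

By (3), $\mathcal L(g)=\mathcal L\big((2+qx)f_{2,2,9}\big)$. Finally, $(1+qx)f_{2,2,9}=f_{1,6,9}$. ∎

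*Proof of (1).* Let $f=f_{1,1,6}$, and for a rational function $R(x)$ put $\langle R\rangle=\mathcal L(Rf)/\mathcal L(f)$. Since $f(q^2x)=f_{3,5,12}$,

$$
\rho:=\langle x\rangle=\frac{F_{3,5,12}}{F_{1,1,6}}=\frac{(q,q^8;q^{12})_\infty}{(q^4,q^5;q^{12})_\infty}.
$$

Applying (3) to $g=(1+x+x^2)Rf$ gives

$$
\big\langle x(1+x+x^2)R(x)\big\rangle=\big\langle(1-qx)(1-qx^2)R(q^2x)\big\rangle.\tag{4}
$$

With $R=1/x$ this yields

$$
\langle x^{-1}\rangle=q(1+q)(1+\rho).\tag{5}
$$

With $R=(1-x)/\big(x(1-q^{-3}x^2)\big)$ it yields

$$
\frac{F_{1,-3,0}}{F_{1,1,6}}=\Big\langle\frac{1-x^3}{1-q^{-3}x^2}\Big\rangle=\Big\langle\frac{(1-qx)(1-q^2x)}{q^2x}\Big\rangle=(q^{-1}+1+q)\rho. \qquad∎
$$

## 3. Asymptotic expansions

Put $q=e^{-h}$. Call a function $G$ **tame** if, as $h\to0^+$,

$$
\log|G|\sim\frac{C_1}h+C_2\log h+C_3+\sum_{j\ge1}g_jh^j\qquad\text{with all }g_j\in\mathbb Q .
$$

Tame functions are closed under multiplication, division and taking roots.

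**Lemma 2.** *Products, modular functions and nonzero elements of $\mathbb Q(q^{1/D})$ are tame. A modular function has $g_j=0$ for all $j\ge2$.*

*Proof.* The claim for rational functions is clear. For $\alpha,\beta>0$, the function $\log(q^\alpha;q^\beta)_\infty$ has an expansion of the stated shape, with

$$
g_j=-\frac{\mathcal B_j\,\mathcal B_{j+1}(\alpha/\beta)}{j\,(j+1)!}\,\beta^j.\tag{6}
$$

Here $\mathcal B_j$ and $\mathcal B_j(x)$ are the Bernoulli numbers and polynomials, with $\mathcal B_1=-\frac12$; see [Mc2]. This handles products.

For a modular form, the expansion at the cusp $0$ gives $\phi(ih/2\pi)=Ch^{C_2}e^{C_1/h}\big(1+O(e^{-\epsilon/h})\big)$ for some $\epsilon>0$. ∎

The table and (1) show that ten of the $F_{a,b,c}$ are tame. The exponents in rows three to five of the table are symmetric modulo $12$. Hence $q^{25/24}F_{4,6,15}$, $q^{1/24}F_{1,6,9}$ and $q^{1/24}F_{2,2,9}$ are generalized eta quotients of weight zero. By (2), $F_{0,2,3}$ is modular too, and therefore tame.

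We shall prove the converse.

**Theorem 3.** *If $(a,b,c)\in\mathbb Q^3$ and $F_{a,b,c}$ is tame, then $(a,b,c)\in\mathcal K\cup\{(1,-3,0),(0,2,3)\}$.*

### The saddle point

Put $r=1/\sqrt3$, $K=\mathbb Q(r)$ and $x_0=(\sqrt3-1)/2$. For $\lambda\in\mathbb R^3$ near $0$ and $d=1,2,3$, let $U_d=e^{d(s-\lambda_d)}$ and $\xi_d=U_d/(1-U_d)$. Define

$$
V(s;\lambda)=\frac{s^2}4+\operatorname{Li}_2(U_1)+\frac14\operatorname{Li}_2(U_2)-\frac16\operatorname{Li}_2(U_3).
$$

With $x=e^s$, the equation $V_s=0$ reads

$$
x(1-U_3)=(1-U_1)^2(1-U_2).\tag{7}
$$

At $\lambda=0$ it has the solution $x=x_0$. There

$$
(\xi_1,\xi_2,\xi_3)=\Big(r,\ 2r-1,\ \frac{2r-1}3\Big),\qquad V_{ss}=\frac12+\xi_1+\xi_2-\frac32\xi_3=2r>0.
$$

This solution therefore extends to an analytic real critical point $s(\lambda)$. Set

$$
W(\lambda)=V(s(\lambda);\lambda),\qquad S(\lambda)=-\tfrac12\log\big(2V_{ss}(s(\lambda);\lambda)\big).
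$$

Write $W^{[j]}$ and $S^{[j]}$ for their homogeneous Taylor components of degree $j$, evaluated at

$$
\ell=\Big(a-\frac32,\ \frac b2-2,\ \frac c3-2\Big).
$$

**Proposition 4.** *For real $a,b,c$ and small $h$, we have $F_{a,b,c}>0$ and*

$$
\log F_{a,b,c}\sim\frac{W(0)}h+W^{[1]}+S(0)+\sum_{j\ge1}g_jh^j .
$$

*Each $g_j$ is a polynomial in $K[a,b,c]$, and*

$$
g_j=W^{[j+1]}+S^{[j]}+(\text{a polynomial of degree at most }j-1).\tag{8}
$$

*Proof.* Let $F(h,\lambda)$ be the triple sum with $q^a,q^b,q^c$ replaced by $q^{3/2}e^{-\lambda_1}$, $q^4e^{-2\lambda_2}$, $q^6e^{-3\lambda_3}$. Thus $F_{a,b,c}=F(h,h\ell)$.

On the line $s=s(\lambda)+i\theta$ we have $\int_{\mathbb R}e^{s^2/4h+Ns}\,d\theta=\sqrt{4\pi h}\,e^{-hN^2}$. Also $|U_d|\le\frac12$ there, for small $\lambda$. Termwise integration gives

$$
F(h,\lambda)=\frac1{\sqrt{4\pi h}}\int_{\mathbb R}e^{s^2/4h}\,\frac{(q^3U_3;q^6)_\infty}{(q^{1/2}U_1;q)_\infty(q^2U_2;q^4)_\infty}\,d\theta .\tag{9}
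$$

Now

$$
-\log(q^{p/2}U;q^p)_\infty=\sum_{N\ge1}\frac{U^N}{2N\sinh(Nph/2)} .
$$

So the integrand in (9) is $e^{V/h}$ times an amplitude with a uniform asymptotic expansion $1+O(h)$ in powers of $h$. The coefficients of this expansion lie in $\mathbb Q[\xi_1,\xi_2,\xi_3]$.

For small $\lambda$ we have $|U_3|<1/7$. The first two dilogarithms in $V$ have positive Taylor coefficients, so

$$
W(\lambda)-\operatorname{Re}V\ \ge\ \frac{\theta^2}4-\frac16\sum_{N\ge1}\frac{|U_3|^N}{N^2}(1-\cos3N\theta)\ \ge\ \frac{\theta^2}4-\frac{3\theta^2}4\cdot\frac{|U_3|}{1-|U_3|}\ \ge\ \frac{\theta^2}8 .
$$

Laplace's method therefore applies, uniformly for small $\lambda$. It shows that $F(h,\lambda)>0$ for small $h$ and that

$$
\log F(h,\lambda)\sim \frac{W(\lambda)}h+S(\lambda)+\sum_{j\ge1}S_j(\lambda)h^j .
$$

Each $S_j$ is a polynomial over $\mathbb Q$ in $\xi_1,\xi_2,\xi_3$ and $1/V_{ss}$, evaluated at $s(\lambda)$. This is because all $s$-derivatives of $V$ of order at least two are polynomials over $\mathbb Q$ in the $\xi_d$.

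By implicit differentiation of (7), the Taylor coefficients of $e^{s(\lambda)}$ lie in $K$. Hence so do those of each $S_j$, those of $S$ of degree at least one, and those of $W$ of degree at least two. Substituting $\lambda=h\ell$ proves the proposition. ∎

Define $\iota(u+vr)=v$ for $u,v\in\mathbb Q$, and apply $\iota$ to polynomials coefficientwise. Put

$$
I_j=\iota(g_j)\in\mathbb Q[a,b,c].
$$

For a rational triple, **$F_{a,b,c}$ is tame if and only if every $I_j$ vanishes there.**

## 4. The first two obstructions

We use the coordinates

$$
k=2a+b-c+1,\qquad n=a-\frac c3+1,\qquad m=b-\frac{2c}3 .
$$

The eleven tame triples are arranged as follows.

- Five lie on the line $\Lambda_1$: $k=n=0$. They are $(a,a+2,3a+3)$ for $a=0,1,2,3,4$.
- Four lie on the line $\Lambda_2$: $k=n+m+1=0$. They are $(1,b,b+3)$ for $b=-3,0,3,6$. The triple $(1,3,6)$ lies on both lines.
- The other three, $(1,1,6)$, $(2,2,9)$ and $(2,-1,6)$, have coordinates
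$$
(k,n,m)=(-2,0,-3),\quad(-2,0,-4),\quad(-2,1,-5).\tag{10}
$$

For $j\ge2$, let $\kappa_{j,d}$ be the $j$th $s$-derivative of the $d$th dilogarithm term of $V$, including its coefficient, at $\lambda=0$ and $x=x_0$. Using $\partial_s\xi_d=d\,\xi_d(1+\xi_d)$ and $r^2=\frac13$, we find:

| $j$ | $\kappa_{j,1}$ | $\kappa_{j,2}$ | $\kappa_{j,3}$ |
|---|---|---|---|
| 2 | $r$ | $-1+2r$ | $\frac12-r$ |
| 3 | $\frac13+r$ | $\frac83-4r$ | $\frac13-r$ |
| 4 | $1+\frac53r$ | $-16+\frac{88}3r$ | $-1+\frac13r$ |
| 5 | $3+5r$ | $160-272r$ | $-\frac73-r$ |

Write $s(h\ell)=s(0)+s_1h+s_2h^2+s_3h^3+\cdots$, and set

$$
p_d=s_1-\ell_d,\qquad[j,i]=\sum_{d=1}^3\kappa_{j,d}\,p_d^{\,i}.
$$

The saddle equation gives $2rs_1=\sum_d\kappa_{2,d}\ell_d$. In terms of

$$
\nu=n-\tfrac12,\qquad\delta=k-2,\qquad\sigma=\tfrac34(\delta-2\nu),
$$

which like $m$ are linear forms in $\ell$, this becomes

$$
s_1=\delta-\frac{3\nu+m}2-\sigma r,\qquad(p_1,p_2,p_3)=\Big(\frac{m-\nu}2-\sigma r,\ \ \frac\nu2-\sigma r,\ \ \frac{m+\nu}2-\sigma r\Big).
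$$

The next two orders of the saddle equation give

$$
s_2=-\frac{[3,2]}{4r},\qquad s_3=-\frac{[4,3]+6s_2[3,1]}{12r}.
$$

Taylor's formula then gives

$$
W^{[2]}=\frac{s_1^2}4+\frac{[2,2]}2,\qquad W^{[3]}=\frac{[3,3]}6,\qquad W^{[4]}=\frac{[4,4]}{24}-\frac{[3,2]^2}{16r},\tag{11}
$$

and

$$
\sum_{j=1}^3S^{[j]}h^j=-\frac12\log\Big(1+\frac{\Delta_1h+\Delta_2h^2+\Delta_3h^3}{2r}\Big)+O(h^4),\tag{12}
$$

where

$$
\Delta_1=[3,1],\qquad\Delta_2=\tfrac12[4,2]+s_2[3,0],\qquad\Delta_3=\tfrac16[5,3]+s_2[4,1]+s_3[3,0].
$$

Substituting the table and taking the coefficient of $r$, we obtain

$$
\begin{aligned}
-16\,\iota W^{[2]}&=8\nu^2+8m\nu-12\nu\delta+3\delta^2,\\
-16\,\iota S^{[1]}&=4m-8\nu+12\delta,\\
-64\,\iota W^{[3]}&=\delta\,(4m^2+8\nu^2-12\nu\delta+5\delta^2),\\
-64\,\iota S^{[2]}&=8m^2-16m\nu+28m\delta-56\nu\delta+48\delta^2,
\end{aligned}\tag{13}
$$

and $-576\,\iota W^{[4]}=T(m,\nu,\delta)$, where

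$$
\begin{aligned}
T(m,\nu,\delta)={}&8m^3\nu+m^2(48\nu^2-36\nu\delta+18\delta^2)+m(80\nu^3-72\nu^2\delta-18\nu\delta^2+27\delta^3)\\
&-8\nu^4+72\nu^2\delta^2-99\nu\delta^3+36\delta^4 .
\end{aligned}\tag{14}
$$

**Proposition 5.** *Put*

$$
A=8n(n+m+1)-3k(4n-k-2),\qquad B=2(2m+7)^2+(4n-3k-10)^2+k^2-22 .
$$

*Then $-16I_1=A$ and $-64I_2=\frac12kB-2A$.*

*Proof.* By (8) and (13), $-16I_1-A$ is constant. By the same formulas, the terms of degree at least two in $-64I_2$ are

$$
k(4m^2+8n^2-12nk+5k^2)-16n^2-16mn-16nk+28mk+24k^2 .
$$

These agree with the corresponding terms of $\frac12kB-2A$. So both differences are affine functions.

The polynomials $A$ and $kB$ vanish at the eleven tame triples, and so do $I_1$ and $I_2$. These triples do not lie in a plane, so both differences are zero. ∎

On the plane $k=0$, the equation $A=0$ defines $\Lambda_1\cup\Lambda_2$. Thus **every tame triple lies on $\Lambda_1\cup\Lambda_2$, or satisfies $k\ne0$ and $A=B=0$.** The surface $B=0$ is an ellipsoid.

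## 5. The two lines

**The line $\Lambda_2$.** By (8) and (14), the restriction of $-576I_3$ to $\Lambda_2$ is a polynomial in $n$ of degree four, with leading coefficient $T(-1,1,0)=-48$. We already know four zeros, so there are no others.

**The line $\Lambda_1$.** We know five zeros of $I_4$ on $\Lambda_1$. By (8), it suffices to show that $\iota W^{[5]}\neq0$ at $\ell=(1,\frac12,1)$, since $I_4$ then has degree exactly five on the line.

Take $\lambda=y\,(1,\frac12,1)$ and $z=e^{-y}$. Then $(U_1,U_2,U_3)=(zx,zx^2,z^3x^3)$, and (7) reduces to

$$
2zx^2+(1+z)x-1=0 .
$$

Using (7) once more,

$$
\frac{dW}{dy}=\log(1-U_1)+\frac14\log(1-U_2)-\frac12\log(1-U_3)=-\frac14\log Z,\qquad Z=x^{-2}-z .
$$

Conjugating the coefficients of $x\in K[[y]]$ by $r\mapsto-r$ gives the other root of the quadratic. Hence

$$
Z+\bar Z=z^2+4z+1,\qquad Z\bar Z=-z(z^2+z+1).
$$

The series $Y=Z/\bar Z$ therefore satisfies

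$$
Y+Y^{-1}=-14-\frac{(2\cosh y-2)^2}{2\cosh y+1}=-14-\frac{y^4}3+O(y^6).
$$

Since $Y(0)\ne\pm1$, the series $\log\big(Y/Y(0)\big)$ vanishes to order exactly four. Its coefficient of $y^4$ is $2r$ times $\iota$ of the corresponding coefficient of $\log Z$. Thus $\iota W^{[5]}\ne0$, as required.

## 6. Integer triples with $k\neq0$

Suppose $a,b,c\in\mathbb Z$, $k\neq0$ and $A=B=0$. Then $k$, $3n$ and $J=n+m+1=a+b-c+2$ are integers. The equation $A=0$ reads

$$
4n(2J-3k)=-3k(k+2),
$$

so $k$ is even. The equation $B=0$ gives $k^2\le22$. There are four cases.

- **$k=4$.** Here $(2m+7)^2+2(2n-11)^2=3$, so $4.8<n<6.2$. This is incompatible with $n=9/(6-J)$.
- **$k=2$.** Here $(2m+7)^2+8(n-4)^2=9$, so $n>2$. Then $n=3/(3-J)$ forces $n=3$ and $m=-2$, which fails $B=0$.
- **$k=-2$.** Here $n(J+3)=0$ and $(2m+7)^2+8(n-1)^2=9$. The solutions are the three points (10).
- **$k=-4$.** Here $n(J+6)=-3$ and $(2m+7)^2+2(2n+1)^2=3$. So $n\in\{-1,-\frac23,-\frac13\}$, and only $n=-1$, $m=-3$ satisfies both equations. This is the triple $(a,b,c)=(0,1,6)$.

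The next lemma excludes this last triple and completes the proof of Theorem 3 for integers.

**Lemma 6.** $I_3(0,1,6)=-1$.

*Proof.* In the notation of Section 2, put $G_i=\langle(1-q^{2i}x)^{-1}\rangle$. Then $G_0=F_{0,1,6}/F_{1,1,6}$. Inserting the relevant bounded factor into (9) shows that $G_2=O(1)$ and that $\rho\to x_0$ as $h\to0$. By (6),

$$
\rho=x_0\exp\Big(\frac h2+\frac{h^2}8+O(h^4)\Big).
$$

Let $y=q^{-1}$ and $\gamma=y^{2i}$. Take $R=1/\big(x(1-x/\gamma)\big)$ in (4), expand both sides in partial fractions, and use (5). This gives

$$
(1+\gamma+\gamma^2)G_i=\alpha(\gamma)+\beta(\gamma)\rho+\gamma^{-1}(1-y\gamma)(1-y^3\gamma^2)\,G_{i+1},
$$

where

$$
\alpha(\gamma)=1+y+\gamma(1+y^3)+\gamma^2(1-y^4),\qquad\beta(\gamma)=1+y+\gamma(1-y^2).
$$

The coefficient of $G_{i+1}$ is $O(h^2)$, and

$$
\frac{(1-y)(1-y^3)}{1+y^2+y^4}=h^2+O(h^4).
$$

Combining the cases $i=0$ and $i=1$, we obtain

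$$
\begin{aligned}
3G_0&=\alpha(1)+h^2\alpha(y^2)+\big(\beta(1)+h^2\beta(y^2)\big)\rho+O(h^4)\\
&=(4+h^2-2h^3)+\big(2-h+\tfrac12h^2-\tfrac{13}6h^3\big)\rho+O(h^4)\\
&=(4+2x_0)\big(1+\tfrac14h^2-rh^3\big)+O(h^4).
\end{aligned}
$$

The coefficient of $h^3$ in $\log G_0$ is therefore $-r$. Since $F_{1,1,6}$ is tame, the lemma follows. ∎

## 7. Rational triples with $k\ne0$

We now determine $I_3$ modulo $A$. Expanding (12) to third order gives

$$
\begin{aligned}
-576\,\iota S^{[3]}={}&4m^3-24m^2\nu+90m^2\delta-144m\nu^2-324m\nu\delta+441m\delta^2\\
&-32\nu^3+504\nu^2\delta-1206\nu\delta^2+666\delta^3 .
\end{aligned}\tag{15}
$$

Define

$$
\begin{aligned}
E={}&T(m,n,k)+36m^2k-m(120n^2+180nk-288k^2)-16n^3+216n^2k-684nk^2+\tfrac{855}2k^3\\
&-96n^2-88n+k(1749k-1128n+468m+2076).
\end{aligned}
$$

**Lemma 7.** *The polynomial $576I_3+E$ is a constant multiple of $A$.*

*Proof.* Substitute $\nu=n-\frac12$ and $\delta=k-2$ in (14) and (15). By (8), the first line of $E$ consists of the terms of degree at least three in $-576I_3$. Hence $Q=576I_3+E$ has degree at most two.

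By direct substitution, $E$ has the following values:

- it vanishes identically on $\Lambda_1$;
- it equals $-48n(n^2-1)(n-2)$ on $\Lambda_2$;
- it vanishes at the three points (10);
- it equals $576$ at $(k,n,m)=(-4,-1,-3)$.

So $Q$ vanishes at the eleven tame triples. By Lemma 6 it also vanishes at $(-4,-1,-3)$.

Each of the two lines contains at least three of these zeros, so $Q$ vanishes on both lines. After subtracting a constant multiple of $A$, we may therefore write $Q=kL$ with $L$ affine. Since $A$ vanishes at all twelve points, $L$ vanishes at the three points (10) and at $(-4,-1,-3)$. These four points are affinely independent, so $L=0$. ∎

It remains to solve $A=B=E=0$ in rational numbers with $k\ne0$.

If $n=0$, then $A=0$ gives $k=-2$, and $B=0$ gives $m=-3$ or $m=-4$. These are the first two points in (10).

If $n\ne0$, write $k=4nt$ with $t\in\mathbb Q$. Then $A=0$ is equivalent to

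$$
m=-1-3t-n(1-6t+6t^2).
$$

Substitution gives

$$
B=8M,\qquad E=24n\big(H+t(10nt-16n+5)M\big),
$$

where

$$
\begin{aligned}
M={}&(3-24t+68t^2-72t^3+36t^4)\,n^2-(15-66t+66t^2-36t^3)\,n+(16-15t+9t^2),\\
H={}&(-2+56t-308t^2+560t^3-116t^4)\,n^3+(4-226t+504t^2+740t^3-528t^4)\,n^2\\
&+(2+128t+781t^2-528t^3)\,n+(-4+191t-132t^2).
\end{aligned}
$$

Thus $M=H=0$. The resultant of $M$ and $H$ with respect to $n$ is $(2t+1)P(t)$, where

$$
\begin{aligned}
P(t)={}&5318784t^{11}-29972592t^{10}+91139256t^9-162964008t^8+171829962t^7-101607729t^6\\
&+26312833t^5+2759784t^4-3089025t^3+598883t^2-30460t-1088 .
\end{aligned}
$$

Modulo $31$,

$$
P(t)\equiv-10t^{11}+6t^{10}-15t^8+10t^6+2t^5+9t^4+t^3-6t^2+13t-3 .
$$

Its values modulo $31$ at $t=0,1,\dots,30$ are

$$
\begin{gathered}
28,\ 7,\ 8,\ 19,\ 5,\ 12,\ 22,\ 20,\ 2,\ 13,\ 17,\ 11,\ 30,\ 18,\ 16,\ 19,\\
3,\ 28,\ 3,\ 19,\ 30,\ 21,\ 20,\ 11,\ 28,\ 5,\ 1,\ 4,\ 12,\ 7,\ 26 .
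\end{gathered}
$$

None is zero, and $31$ does not divide the leading coefficient. Hence $P$ has no rational root, and $t=-\frac12$. At this value,

$$
4M=(n-1)(173n-103),\qquad 4H=-(n-1)(737n^2+267n-530).
$$

The only common root is $n=1$, because $173\nmid737$. This gives $(k,n,m)=(-2,1,-5)$, the third point in (10).

Together with Section 5, this proves Theorem 3. ∎

## 8. Proof of Theorem 1

Part 3 follows from Lemma 2 and Theorem 3. For parts 1 and 2, the same results leave only the eleven tame triples to examine.

*Part 1.* Ten of them give products, by the table and (1). The eleventh has $F_{0,2,3}=2+q+O(q^2)$. In a product expansion this would force $C=2$ and exponent $-\frac12$ on the factor $1-q$. So it is not a product.

The exponents of the nine products in the table are periodic modulo $12$. In (1), the factor $1-q$ has exponent $-1$, while every factor $1-q^{12j+1}$ with $j\ge1$ has exponent $0$. So the exponents in (1) are not purely periodic.

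*Part 2.* The four stated cases were shown to be modular in Section 3. By (6), the function $\prod_{i=1}^{12}(q^i;q^{12})_\infty^{-e_i}$ has

$$
864\,g_2=\sum_{i=1}^{12}e_i\,i(6-i)(12-i).
$$

For the other six rows of the table, in order, this equals $-72,\ 72,\ 90,\ 18,\ -18,\ -90$. For (1), the factor $q^{-1}+1+q$ adds $\frac13$ to $g_2$, so $864g_2=378$. None of these values is zero, so none of these seven functions is modular, by Lemma 2. ∎
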